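\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\qed}{\unskip\nobreak\quad$\Box$}

\title{Short proofs for rainbow matchings\\ and partial transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge coloring is {\em proper} if adjacent edges get different
colors, and a subgraph is {\em rainbow} if no color is repeated in it.
Gy\'arf\'as and S\'ark\"ozy proved that a properly colored graph of
minimum degree $\delta$ and order at least $4\delta-3$ has a rainbow
matching with $\delta$ edges. We give a short proof of this theorem,
consisting of one extremal choice and the pigeonhole principle.

We also give short proofs of the other two theorems of their paper,
with smaller error terms. Order $2\delta$ already forces a rainbow
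matching with at least $\delta-\sqrt{2\delta}$ edges, and a Latin
square of order $n$ has a partial transversal of size at least
$n-\sqrt{2kn}$ whose cycles are all longer than $k$.
\end{abstract}

\section{Introduction - Rainbow matchings and minimum degree}

Let $G$ be a finite simple graph with minimum degree
$\delta=\delta(G)$. The following question is due to Wang \cite{W}.

\begin{problem}\label{wang}
Is there a function $f$ such that, whenever $|V(G)|\ge f(\delta)$,
every proper edge coloring of $G$ admits a rainbow matching with
$\delta$ edges?
\end{problem}

Diemunsch et al.\ \cite{DFLMPW} showed that one can take
$f(\delta)=98\delta/23$. Our main purpose is to give a simple proof of
the following improvement, the main result of Gy\'arf\'as and
S\'ark\"ozy \cite{GS}.

\begin{theorem}\label{main}
If $G$ is properly colored and $|V(G)|\ge 4\delta-3$, then $G$ has a
rainbow matching with $\delta$ edges.
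\end{theorem}

Lo and Tan \cite{LT} independently obtained this bound, and also
$4\delta-4$ for $\delta\ge 4$. Later Lo \cite{L} obtained
$7\delta/2+2$. Their results hold for arbitrary colorings in which
every vertex sees at least $\delta$ colors. We do not recover these
extensions; our proof uses that the coloring is proper.

The proofs in \cite{GS} and \cite{LT} use induction on $\delta$ and
have two layers. First as many colors of a rainbow matching as possible
are repeated on a second, disjoint matching. Then pendant edges are
attached to the remaining matching edges, and exchanges along them are
shown, case by case, to give either another repeated color or a larger
rainbow matching. In \cite{L} the pairs of equally colored edges are
generalized to larger structures, called adapters.

We use only one layer. The edges of a largest rainbow matching are
turned into disjoint claws, from which one can pick a rainbow matching
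that avoids any {\em two} prescribed colors. To make room for a new
edge, one of the two is spent on its color and the other on its
endpoint. This removes the second matching, the analysis of exchange
sequences and the induction on $\delta$. Two ingredients come from the
earlier proofs. The rule for choosing an edge at an uncovered vertex,
with one vertex or one color excluded for each matching edge, appears
in both \cite{GS} and \cite{LT}. The property of avoiding {\em one}
prescribed color, for a family of two-edge paths, is part (b) of the
Claim in \cite{LT}, and we maintain our property in the same way.

For graphs of order at least $2\delta$, Theorem 2 of \cite{GS} gives a
rainbow matching with at least $\delta-2\delta^{2/3}$ edges. Allowing
the stars in our argument to share leaves, we get a stronger bound.

\begin{theorem}\label{defect}
Let $m$ be the size of a largest rainbow matching in a properly colored
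graph $G$ of order $n$. Then
$$(n-2m)(\delta-m)\le 4m.$$
In particular, if $n\ge 2\delta$ then $m\ge \delta-\sqrt{2\delta}$.
\end{theorem}

The first inequality is an equality for the properly $3$-colored $K_4$.
The second extends to all graphs, up to a factor $\sqrt2$ in the error
term, the bound $n-\sqrt n$ of Woolbright \cite{WO} and of Brouwer, de
Vries and Wieringa \cite{BVW} for partial transversals.

Recall that a {\em Latin square} of order $n$ is an $n\times n$ array
whose rows and columns are permutations of the same $n$ symbols. A
{\em partial transversal} is a set of cells no two of which agree in
row, column or symbol. Cells $(i_1,i_2),(i_2,i_3),\dots,(i_l,i_1)$ with
distinct $i_1,\dots,i_l$ form a {\em cycle of length $l$}; here $l=1$
is allowed.

\begin{theorem}\label{cycles}
For every integer $k\ge 1$, every Latin square of order $n$ has a
partial transversal of size at least $n-\sqrt{2kn}$ whose cycles are
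all longer than $k$.
\end{theorem}

This implies Theorem 3 of \cite{GS}, where $k\ge 2$ and the size is
$n-6n^{(k-1)/k}$. Indeed, that bound is negative for $n<6^k$, while for
$n\ge 6^k$ we have $2kn\le 6^kn\le 36n^{2(k-1)/k}$. Taking
$k=\lfloor n^{1/3}\rfloor$ and, as in \cite{GS}, discarding a cell from
each of the at most $n/(k+1)$ cycles, we obtain the following.

\begin{corollary}
Every Latin square of order $n$ has a cycle-free partial transversal of
size at least $n-(1+\sqrt2)n^{2/3}$.
\end{corollary}

The error term $O(n^{2/3})$ is due to Benzing, Pokrovskiy and Sudakov
\cite{BPS}. For large $n$, Bowtell, Montgomery, M\"uyesser and
Pokrovskiy \cite{BMMP} have recently proved the bound $n-2$ conjectured
in \cite{GS}, by much deeper methods.

\section{Proofs}

The three proofs are independent of each other and use no outside
results. We write $c(e)$ for the color of an edge $e$.

\subsection{Proof of Theorem \ref{main}}

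A {\em claw} is a star with three edges. Call a union $H$ of $t$ vertex
disjoint claws in $G$ {\em flexible} if for any colors $a,b$ (possibly
equal) $H$ contains a rainbow matching of size $t$ that uses neither
$a$ nor $b$.

Let $m$ be the size of a largest rainbow matching in $G$ and suppose
that $m<\delta$, so that $|V(G)|\ge 4m+1$. Choose a flexible union $H$
of $t$ claws and a rainbow matching $M$ of size $m-t$ such that $H$ and
$M$ have no vertex and no color in common, with $t\le m$ as large as
possible. Such a choice exists, since $t=0$ is allowed. The set $R$ of
vertices outside $H\cup M$ satisfies
\begin{equation}\label{count}
|R|\ge 4m+1-4t-2(m-t)=2(m-t)+1>|V(M)|.
\end{equation}
At each $v\in R$ select an edge $vw$ such that $w$ is not the center of
a claw of $H$ and $c(vw)$ does not occur on $M$. We can do so, because
at most $t+(m-t)<\delta$ edges at $v$ are excluded.

\begin{claim}\label{land}
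For each selected edge $vw$ we have $w\in V(M)$.
\end{claim}

Suppose not. Since $w$ is not a center, at most one edge of $H$
contains $w$. Take a rainbow matching $N$ of size $t$ in $H$ that
avoids the color $c(vw)$ and the color of this edge, if there is one.
Then $N$ does not cover $w$, so $N\cup M\cup\{vw\}$ is a rainbow
matching of size $m+1$. This is impossible, and the claim follows.

\medskip

By (\ref{count}) and Claim \ref{land}, two vertices $v,v'\in R$ select
edges to the same vertex $w$ of some edge $e\in M$. Add the claw
$\{e,vw,v'w\}$ to $H$. The result $H'$ is a union of $t+1$ vertex
disjoint claws, and it has no vertex and no color in common with $M-e$.
We show that $H'$ is flexible. Let colors $a,b$ be given, and recall
that $c(e)$ does not occur in $H$.
\begin{itemize}
\item If $c(e)\notin\{a,b\}$, add $e$ to a rainbow matching of size $t$
in $H$ that avoids $a$ and $b$.
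\item Otherwise, say $c(e)=a$. As the coloring is proper, some
$f\in\{vw,v'w\}$ has $c(f)\notin\{a,b\}$. Add $f$ to a rainbow matching
of size $t$ in $H$ that avoids $c(f)$ and $b$.
\end{itemize}
Either way we get a rainbow matching of size $t+1$ in $H'$ that avoids
$a$ and $b$. Thus $H'$ and $M-e$ contradict the maximality of $t$. \qed

\subsection{Proof of Theorem \ref{defect}}

We may assume that $d=\delta-m>0$. Let $M$ be a rainbow matching of
size $m$ and put $R=V(G)\setminus V(M)$. We visit the vertices of $R$
one at a time, and each of them {\em marks} $d$ of its edges, by a rule
given below. At the end of a visit we {\em release} every edge of $M$,
not released before, that has three marked edges at one of its ends.

Let $e_1,\dots,e_t$ be the edges released so far, in order of release
(ties are broken arbitrarily), and put
$M'=M\setminus\{e_1,\dots,e_t\}$. Write $e_j=x_jy_j$, where $x_j$ is an
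end that caused the release, and let $S_j$ be the star formed by $e_j$
and those three marked edges at $x_j$. Different stars can meet only in
$R$. We name the colors missing from $M$ by negative integers, and we
give $c(e_j)$ the name $j$ when $e_j$ is released. No color is named
$0$.

The rule is that the visited vertex marks $d$ edges that avoid the
vertices $x_1,\dots,x_t$ and the colors of $M'$. This is possible, as
at most $m$ of its edges are excluded. Note that the three marked edges
of $S_j$ have colors less than $j$.

For $v\in R$ and an integer $a\le t$, call the pair $(v,a)$ {\em safe}
if $v$ lies in no $S_i$ with $1\le i\le a$. If $v$ marks an edge of
color $a$, then $(v,a)$ is safe from then on, because these stars were
formed before the visit to $v$.

\begin{claim}\label{avoid}
Let $0\le j\le t$, and let $(v,a)$ and $(v',a')$ be safe pairs with
$a\ne a'$ and $a,a'\le j$. Then $S_1\cup\dots\cup S_j$ contains a
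rainbow matching of size $j$ that avoids the vertices $v,v'$ and the
colors $a,a'$.
\end{claim}

We use induction on $j$, the case $j=0$ being trivial. Let $j\ge1$ and
observe that color $j$ does not occur in $S_1,\dots,S_{j-1}$. If
$a,a'<j$, add $e_j$ to the matching obtained for $j-1$. Otherwise, say
$a'<a=j$; then $v$ lies in none of $S_1,\dots,S_j$. Among the three
marked edges of $S_j$ there is an edge $ux_j$ with $u\ne v'$ whose
color $b$ differs from $a'$. The pair $(u,b)$ is safe and $b<j$. Apply
the claim for $j-1$ to $(u,b)$ and $(v',a')$, and add $ux_j$ to the
resulting matching. This proves the claim.

\begin{claim}\label{marks}
Let $vw$ be an edge marked by the currently visited vertex $v$. Then
$w$ lies on an edge $ww'$ of $M'$, and every edge $v'w'$ marked during
an earlier visit has color $c(vw)$.
\end{claim}

Put $a=c(vw)$. If the claim fails, one of the following cases occurs.
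In each of them $N$ denotes the matching given by Claim \ref{avoid},
with $j=t$, for $(v,a)$ and the second pair indicated.

\smallskip
\noindent{\bf Case 1.} $w\in R$. Use $(w,0)$ and take
$N\cup M'\cup\{vw\}$.

\smallskip
\noindent{\bf Case 2.} $w=y_i$ for some $i\le t$. Here $a\ne i$, since
the coloring is proper. Use $(v,i)$, which is safe because $v$ is in no
star yet. Then $e_i\notin N$, so $N$ does not cover $w$. Take
$N\cup M'\cup\{vw\}$.

\smallskip
\noindent{\bf Case 3.} $ww'\in M'$ and an earlier vertex $v'$ marked an
edge $v'w'$ of color $a'\ne a$. Use $(v',a')$ and take
$N\cup(M'-ww')\cup\{vw,v'w'\}$.

\smallskip
Each case gives a rainbow matching of size $m+1$, a contradiction. The
claim follows.

\medskip

Now count the marked edges after the last visit. By Claim \ref{marks}
they all join $R$ to $V(M)$, so there are $d|R|$ of them. Let
$xy\in M$. Each of $x,y$ gains at most one marked edge in a visit, and
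none after the release of $xy$, so each lies on at most three. If $x$
lies on a marked edge $vx$, then by Claim \ref{marks} every marked edge
at $y$ contains $v$ or has color $c(vx)$, so $y$ lies on at most two.
The same holds with $x$ and $y$ interchanged. Hence at most four marked
edges meet $xy$, and
$$(n-2m)d=d|R|\le 4m.$$
If $n\ge 2\delta$, then $n-2m\ge 2d$ and so $d^2\le 2m<2\delta$. \qed

\subsection{Proof of Theorem \ref{cycles}}

We use nested sets of colors, a method that goes back to \cite{BVW,WO}
and was applied to path forests in \cite{A,BPS}. As in \cite{GS}, we
forbid edges that might close a short cycle. The saving comes from
ordering the paths, after which only $ik$ edges have to be forbidden in
step $i$.

Give the directed edge $ij$ on the vertex set $\{1,\dots,n\}$, loops
included, the symbol of the cell $(i,j)$ as its color. Every vertex is
then the tail of exactly one edge of each color. Partial transversals
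correspond to rainbow spanning subgraphs with all indegrees and
outdegrees at most one. Among those with no directed cycle of length at
most $k$, let $F$ have the most edges, say $n-d$. Then $F$ consists of
cycles and $d$ paths $P_1,\dots,P_d$, some of which may be single
vertices. Let $v_i$ be the last vertex of $P_i$. Let $Z_i$ consist of
the last $k$ vertices of each of $P_1,\dots,P_i$, where a shorter path
is taken whole.

Let $C_0$ be the set of the $d$ colors missing from $F$. For
$i=1,\dots,d$ define
\begin{align*}
W_i&=\{w\notin Z_i : c(v_iw)\in C_{i-1}\},\\
C_i&=C_{i-1}\cup\{c(g): g \mbox{ is an edge of $F$ with head in } W_i\}.
\end{align*}

\begin{claim}\label{heads}
Every vertex of $W_i$ is the head of an edge of $F$.
\end{claim}

Suppose that $w_1\in W_{i_1}$ is not. Given $w_p\in W_{i_p}$, put
$f_p=v_{i_p}w_p$ and let $i_{p+1}<i_p$ be the least index with
$c(f_p)\in C_{i_{p+1}}$. Stop if $i_{p+1}=0$. Otherwise $F$ has an edge
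$g_{p+1}$ of color $c(f_p)$ whose head $w_{p+1}$ lies in $W_{i_{p+1}}$,
and we continue. Say the last edge defined is $f_q$. Since the indices
decrease, $f_1,\dots,f_q$ have distinct tails and distinct colors. Hence
$g_2,\dots,g_q$ are distinct, and therefore so are $w_1,\dots,w_q$.
It follows that
$$F'=F-\{g_2,\dots,g_q\}+\{f_1,\dots,f_q\}$$
is rainbow, has all indegrees and outdegrees at most one, and has more
edges than $F$.

So $F'$ has a cycle of length at most $k$, and this cycle must use an
added edge. Choose an added edge $v_iw$ on it with $i$ as large as
possible. Starting at $w$, follow the cycle until the tail $v_j$ of an
added edge is first reached (possibly $v_j=w$). Then $j\le i$, and we
have traversed at most $k-1$ edges, all in $F$. Thus $w\in Z_i$,
contrary to $w\in W_i$. This proves the claim.

\medskip

Since $F$ is rainbow and has no color of $C_0$, Claim \ref{heads} gives
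$$|C_i|\ge d+|W_i|\ge d+|C_{i-1}|-ik.$$
Summing up to $s=\lfloor d/k\rfloor$, we get
$$n\ge |C_s|\ge\sum_{i=0}^{s}(d-ik)
=(s+1)\Bigl(d-\frac{sk}{2}\Bigr)\ge\frac{d^2}{2k},$$
that is, $d\le\sqrt{2kn}$. \qed

\end{document}
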